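\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\FF{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\val{\operatorname{val}}
\newcommand\dv{\operatorname{div}}

\title{Mn\"ev universality for pencils on tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cartwright proved that lifting a divisor of rank~$2$ from a graph to an
algebraic curve can encode any system of polynomial equations. In rank~$1$,
lifting is a combinatorial question as long as the ramification is tame. We
prove that in residue characteristic~$p$ the problem is universal already in
rank~$1$, and in degree bounded in terms of $p$ alone. For every scheme $X$ of
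finite type over $\FF_p$, there is a graph of gonality $d=O(p^3)$ which, for $k$
infinite, is the dual graph of a totally degenerate $d$-gonal curve over
$k((t))$ exactly when $X$ has a $k$-point. Without the bound on the degree, we
also prove a version which allows ramified extensions and applies to $p$-adic
curves.
\end{abstract}

\maketitle

\section{Introduction}

When a curve degenerates, a divisor on it specializes to a divisor on the dual
graph of the special fiber, and the rank can only go up~\cite{baker}. In
particular, the gonality of the graph is a lower bound for the gonality of the
curve. The lifting problem asks when these bounds are attained.
Cartwright~\cite{cartwright} showed that in rank~$2$ it contains the realization
problem for matroids, and hence arbitrary polynomial equations. The degrees of
his divisors grow with the equations. He contrasted them with divisors of
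rank~$1$, which have a general lifting theory apart from some cases of wild
ramification. We show that these remaining cases also contain arbitrary
equations, even when the degree is bounded.

Let $R$ be a complete discrete valuation ring with fraction field~$K$. A
\emph{curve of type~$\Gamma$} over $K$ is the general fiber of a regular
semistable family over~$R$ whose geometric special fiber has dual graph $\Gamma$
and has only rational components. An effective divisor $D$ on $\Gamma$
\emph{lifts over~$R$} if it is the specialization of an effective divisor of the
same rank on such a curve. This is the lifting problem for $\Gamma$ as a
weighted graph with all weights zero. The gonality of a curve over $K$ is the
least degree of a map to $\PP^1$ defined over~$K$. In the following statements,
$p$ is any prime and $c$ is an absolute constant.

\begin{thm}\label{thm:finite-field}
For every $n\geq1$ there is a graph $\Gamma$ of gonality $d\leq cp^3$ such that,
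for any infinite field~$k$, some curve of type $\Gamma$ over $k((t))$ has
gonality~$d$ if and only if $k$ contains $\FF_{p^n}$.
\end{thm}

The problem remains hard when the residue field is algebraically closed:

\begin{thm}\label{thm:hardness}
Let $k$ be an infinite field of characteristic~$p$. Deciding whether a system of
polynomial equations over $\FF_p$ has a solution in $k$ reduces, in polynomial
time, to deciding whether a rank~$1$ divisor of degree at most $cp^3$ lifts over
$k[[t]]$.
\end{thm}

Both statements come from our main result and its proof:

\begin{thm}\label{thm:universality}
For every scheme $X$ of finite type over $\FF_p$, there is a graph $\Gamma$ of
gonality $d\leq cp^3$, with a divisor $D$ of degree $d$ and rank~$1$, such that
the following are equivalent for any infinite field~$k$:
\begin{enumerate}
\item $D$ lifts over $k[[t]]$.
\item Some curve of type $\Gamma$ over $k((t))$ has gonality~$d$.
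\item $X$ has a $k$-point.
\end{enumerate}
\end{thm}

The same holds for any complete discrete valuation ring with residue field $k$
in which the valuation of $p$ is large enough in terms of~$X$. Our proof of the
degree bound uses the fact that the value group is fixed. If we give up that
bound, we can allow ramified extensions and recover the points of $X$ from the
reductions of the pencils:

\begin{thm}\label{thm:geometric}
For every closed subscheme $X\subset\mathbb A^n_{\FF_p}$, there is a graph
$\Gamma$, of gonality $d$, with $n+3$ marked vertices and the following
property. Let $K$ have algebraically closed residue field $k$ of
characteristic~$p$, and suppose that $\val(p)$, possibly infinite, exceeds a
constant depending only on~$p$. Consider all totally degenerate curves $C$ with
skeleton $\Gamma$ over finite extensions of~$K$, all maps $f\colon C\to\PP^1$ of
degree~$d$, and all points $P_1,\dots,P_{n+3}$ retracting to the marked
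vertices. Then $f$ takes distinct values at the last three points. If these are
normalized to be $0,1,\infty$, then the reductions of
$(f(P_1),\dots,f(P_n))$ are exactly the points of $X(k)$.
\end{thm}

Suppose that the residue field is algebraically closed, of characteristic zero
or larger than the degree. Then the work of Amini, Baker, Brugall\'e and
Rabinoff \cite{abbr1,abbr2} reduces lifting in rank~$1$ to finding a harmonic
morphism to a tree with nonzero local Hurwitz numbers. Luo and
Manjunath~\cite{luo-manjunath} give a related criterion for limit linear series.
The Hurwitz conditions do not depend on the positions of the branch points, so
they impose no equations on those positions.

This fails for covers with inseparable reduction.
Osserman~\cite{osserman} showed that when a tame rational function in
characteristic~$p$ degenerates to an inseparable one, its ramification points
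are forced into special position. The basic component of our graphs is an
explicit case of his phenomenon. For odd~$p$, the function
\[
y^{p-1}\,\frac{y+t}{1-ty}
\]
reduces to Frobenius, and its four branch points reduce to $0,\infty,1,-1$. We
encode its ramification in a graph in such a way that every lift contains four
points with cross-ratio close to~$-1$. Each such condition adds $p$ sheets to the
cover. To keep the degree bounded, we impose the conditions over different parts
of the target line, so that the same sheets can be reused, and we pack all the
coordinates of a point of $X$ into a single power series.

The equation on the cross-ratio expresses the exactness of a differential form.
Such forms are the extra data in the lifting theorem of Brezner and
Temkin~\cite{brezner-temkin} for minimally wild covers, which builds
on~\cite{ctt}. Hurwitz spaces with wild reduction are studied
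in~\cite{abramovich-oort,hippold}. Our computation in characteristic~$2$ uses
second Hasse derivatives and is close in spirit to~\cite{sugiyama-yasuda}. The
proofs below do not depend on these results. The plan of deducing universality
from a necessary and a sufficient condition for lifting is Cartwright's, and the
idea of doing arithmetic with configurations goes back to von Staudt and
Mn\"ev~\cite{mnev}.

In Section~\ref{sec:divisors}, we attach a graph and a rank~$1$ divisor to a
system of conditions on points of a line. Section~\ref{sec:lifting} compares the
lifts of this divisor with the solutions of the system. In
Section~\ref{sec:mnev}, we prove that systems of bounded width are universal and
deduce the four theorems.

\section{Configuration divisors}\label{sec:divisors}

We fix a prime $p$ and the following numbers, which will be the degree and the
ramification indices of a rational function:
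\[
\begin{array}{llll}
q=p, & s=4, & (e_1,\dots,e_s)=(p-1,p-1,2,2) & \text{if $p$ is odd,}\\
q=8, & s=5, & (e_1,\dots,e_s)=(7,2,3,3,3) & \text{if $p=2$.}
\end{array}
\]
We also set $\delta=q(q-1)$.

\begin{defn}
Let $A$ be a local $\FF_p$-algebra. A tuple $(x_1,\dots,x_s)$ in $\PP^1(A)$ is
\emph{centered} if its points have distinct reductions and if
$x_3+\dots+x_s=0$ in a coordinate for which $x_1=0$ and $x_2=\infty$. It is
\emph{ordinary} unless $p=2$ and the five reductions are projectively equivalent
to $\PP^1(\FF_4)$.
\end{defn}

In any coordinate with $x_2=\infty$, the equation reads $x_3+x_4=2x_1$ for
odd~$p$, and $x_4+x_5=x_1+x_3$ for $p=2$. So the first $s-2$ points determine an
involution of $\PP^1_A$, and the equation says that it exchanges the last two.

\begin{defn}
A \emph{system} $\Sigma$ consists of a finite set of \emph{variables} and a
finite, nonempty set of \emph{relations}. A relation is an $s$-tuple of distinct
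variables, and every variable occurs in some relation. In addition, $\Sigma$ has
a \emph{precision} $W>0$, and each variable and relation has a
\emph{height}~$m$. These are integers divisible by~$\delta$. For each relation
$r=(x_1,\dots,x_s)$, we require that $m(x_i)=m(r)$ for $i\leq s-2$, and that
\[
m(r)-W\leq m(x_{s-1})\leq m(r)\leq m(x_s)\leq m(r)+W.
\]
\end{defn}

Given a system, we put
\[
w=2(q-1)W,\qquad B=3qW,\qquad M=qB.
\]
To a variable or relation of height $m$ we attach the interval $[m-2M,m+2M]$,
with weight $1$ for a variable and weight $q$ for a relation. The \emph{width}
of $\Sigma$ is the largest total weight of the intervals containing any one
point. For a relation $r=(x_1,\dots,x_s)$, we write $\lambda_i=|m(x_i)-m(r)|$
and define integers
\[
\alpha_i=2W+\frac{(e_s-1)\lambda_i}{\delta},\qquad
\beta_i=e_iB+w-\lambda_i,\qquad
\gamma_i=B-\frac{\lambda_i}{q}.
\]
Since $2\leq e_i<q$ and $\lambda_i\leq W$, they satisfy
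\begin{equation}\label{eq:inequalities}
2W\leq\alpha_i\leq B/q,\qquad W<\gamma_i<\beta_i-W,\qquad
\beta_i<q\gamma_i\leq M.
\end{equation}

Let $d$ be one more than the width. We build a graph $\Gamma_\Sigma$, together
with a height function $m$ on it, in four steps. All edges have length~$1$.

\begin{enumerate}
\item Take a vertex $v_-$ at a height below all the intervals and a vertex $v_+$
at a height above them. Join them by $d$ paths, the \emph{strands}, along which
the height has slope~$1$. Assign one of the first $d-1$ strands to each variable
and $q$ of them to each relation, so that objects with overlapping intervals get
different strands. This can be done greedily, in order of height, and it uses
all of the first $d-1$ strands. The last one is the \emph{free strand}.

\item For each relation $r$, replace the parts of its $q$ strands between the
heights $m(r)-q\alpha_{s-1}$ and $m(r)+q\alpha_s$ by a single path of length
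$\alpha_{s-1}+\alpha_s$. This is the \emph{trunk} of~$r$, and the height has
slope $q$ on it. At distance $M$ beyond each end of the trunk, identify the $q$
vertices of these strands to one vertex, a \emph{junction}. The $2q$ paths
between the trunk and the two junctions are the \emph{legs} of~$r$.

\item Attach to $v_+$ a chain of $2d+2$ bananas, the \emph{tail}. Each banana
consists of $d$ paths of length $W$ with the same two ends, and the height
continues to increase along them with slope~$1$. The graph built so far is the
\emph{vertical part}.

\item For each variable $x$, let $v_x$ be the vertex of height $m(x)$ on its
strand, and attach a path of length $W$ from $v_x$ to a new vertex~$c_x$.
Whenever $x$ occurs as the $i$th entry of a relation~$r$, attach two paths,
called \emph{stems}. One has length $\beta_i-W$ and starts at~$c_x$. The other
has length $\gamma_i$ and starts at the vertex of height $m(x)$ on the trunk
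of~$r$. Join the far ends of the two stems by $e_i$ paths, called \emph{links}.
Everything attached for $x$ has height $m(x)$. The links in $\Gamma_\Sigma$ have
distinct even lengths, all greater than the length of the free strand, and so
greater than~$4M$.
\end{enumerate}

We call $D_\Sigma=d\,v_-$ the \emph{configuration divisor} of~$\Sigma$. We regard
$\Gamma_\Sigma$ as a metric graph, and write $\dv(F)$ for the divisor whose
coefficient at a point is the sum of the outgoing slopes of~$F$. We use Luo's
theorem that the vertices of any loopless model form a rank-determining
set~\cite{luo}. In particular, ranks on the graph and on the metric graph agree.

\begin{prop}\label{prop:rank}
The divisor $D_\Sigma$ has rank~$1$, and every divisor of positive rank and
degree at most $d$ is equivalent to it. If $v$ is $v_-$ or $v_+$, then $d\,v$ is
the only effective divisor which contains $v$ and is equivalent to~$D_\Sigma$.
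\end{prop}

\begin{proof}
The outgoing slopes of $m$ sum to zero everywhere except at $v_-$ and at the end
of the tail. Hence, for each height $n$, the divisor
$D_n=D_\Sigma-\dv(\min(m,n))$ is effective and contains every point of height
$n$ in the vertical part. It has multiplicity $q$ at such a point on a trunk.

Now fix an occurrence of a variable $x$ as the $i$th entry of a relation. We
define a function $F$ which vanishes outside the part attached for~$x$. It has
slope $-1$ from $v_x$ through $c_x$ to the links of the chosen occurrence, and
it equals $-\beta_i$ on these links. It equals $-W$ on the other stems at $c_x$
and on their links. On each stem which starts at a trunk, we interpolate by a
convex function with integer slopes between $-q$ and~$0$, strictly decreasing
for the chosen occurrence. This is possible by~\eqref{eq:inequalities}. Then
$D_{m(x)}+\dv(F)$ is effective and contains both ends of the chosen links. Using
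$\max(F,-W)$ instead gives an effective divisor containing~$c_x$. We have now
reached every vertex of valence at least~$3$, so $D_\Sigma$ has positive rank.

Next, let $E$ be effective, of positive rank and of degree at most~$d$. Divide
the tail into $d+1$ pairs of consecutive bananas. One pair has no point of $E$
in its interior. Let $u$ be its middle vertex, and choose $F$ with
$E+\dv(F)\geq u$. Then $F$ is convex on the $2d$ paths at~$u$, and increases
along one of them. So $F(u')>F(u)$, where $u'$ is the other end of that path. By
convexity, $F$ has negative slope leaving $u'$ along each of the $d$ paths
to~$u$. Thus $E+\dv(\max(F,F(u')))$ is effective and has multiplicity at least
$d$ at~$u'$. It follows that $E\sim d\,u'\sim D_\Sigma$. In particular, no
divisor of degree $d-1$ has positive rank, so $D_\Sigma$ has rank exactly~$1$.

Finally, suppose that $d\,v+\dv(F)$ is effective and that $F$ is not constant.
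By the maximum principle, $F<F(v)$ throughout some component of
$\Gamma_\Sigma\setminus\{v\}$. Each component contains $d$ of the edges at~$v$,
so $d\,v+\dv(F)$ does not contain~$v$.
\end{proof}

\section{Lifting configuration divisors}\label{sec:lifting}

In this section, $R$ is a complete discrete valuation ring with
uniformizer~$\pi$, fraction field $K$ and infinite residue field~$k$. The
\emph{contact} of two points of $\PP^1(K)=\PP^1(R)$ is the largest $n$ such that
they agree modulo~$\pi^n$. A rational function has \emph{good reduction} if it
extends to a morphism $\PP^1_R\to\PP^1_R$.

We use the standard correspondence between semistable models and skeleta of
analytic curves \cite{bosch-lutkebohmert,bpr}. In particular, if $f$ is a
nonzero rational function on a curve, then the divisor of the function $\val f$
on the skeleton is the retraction of the poles of $f$ minus the retraction of
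its zeros.

\begin{defn}
Suppose that $p\in\pi^WR$. An \emph{approximate solution} of $\Sigma$ over $R$
assigns to each variable $x$ an element of $K$ of valuation $m(x)$, such that
for each relation $r=(x_1,\dots,x_s)$ the tuple $(\pi^{-m(r)}x_i)$ is centered
over $R/\pi^W$. For $k$ of characteristic~$p$, an \emph{exact solution} over $k$
is an approximate solution over $k[[t]]$, with $\pi=t$, whose values are $q$th
powers and whose tuples are ordinary and centered over $k[[t]]$ itself.
\end{defn}

\begin{thm}\label{thm:necessary}
Suppose that a curve $C$ of type $\Gamma_\Sigma$ has a map $f\colon C\to\PP^1$
of degree $d$ over~$K$. Then $D_\Sigma$ lifts over~$R$, and $k$ has
characteristic~$p$. If $p\in\pi^MR$, then $\Sigma$ has an approximate solution
over~$R$. In a suitable coordinate on $\PP^1$, we can take the value of a
variable to be the value of $f$ at any $K$-point retracting to the midpoint of
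one of its links.
\end{thm}

The equations come from the following computation.

\begin{lem}\label{lem:centered}
Let $\phi$ be a rational function of degree $q$ with good reduction, whose zeros
and poles are $K$-points. Suppose that any two poles have contact at least~$W$,
and that any two zeros have contact exactly $\alpha$, where
$W\leq\alpha\leq B/q$. Let $y_1,\dots,y_s\in\PP^1(R)$ have distinct reductions,
and suppose that over $R/\pi^B$ the fiber of $\phi$ through $y_i$ contains the
divisor $e_iy_i$. Then $k$ has characteristic~$p$. If $p\in\pi^BR$, then
$(\phi(y_1),\dots,\phi(y_s))$ is centered over $R/\pi^W$.
\end{lem}

\begin{proof}
Modulo $\pi^W$, the function $\phi$ is a unit times the $q$th power of a
M\"obius function. If $q$ were invertible in~$k$, then the reduction of $\phi$
would have only two ramification points, but it has at least $s\geq4$. So $k$
has characteristic~$p$, and the $\phi(y_i)$ have distinct reductions.

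Now assume that $p\in\pi^BR$. We choose coordinates on the source and target
such that
\[
y_1=\phi(y_1)=\infty,\qquad y_2=\phi(y_2)=0,\qquad
\phi\equiv y^q \pmod{\pi^W}.
\]
It is then enough to show that $\sum_{i\geq3}1/y_i\equiv0\pmod{\pi^W}$.

Since $e_1=q-1$, over $R/\pi^B$ we can write $\phi=F/(1+\epsilon y)$. Here $F$
has degree~$q$, and $F\equiv y^q$ and $\epsilon\equiv0$ modulo~$\pi^W$. Let
$n\geq W$ be the valuation of~$\epsilon$, with $n=B$ if $\epsilon=0$. We work
over $R/\pi^N$, where $N=\min(2n,B)$. In this ring, $\phi$ is the polynomial
$H=(1-\epsilon y)F$, whose coefficient $\theta$ of $y^{q+1}$ is a unit
times~$\epsilon$. The derivative $H'$ has degree at most~$q$, and its
coefficient of $y^q$ is~$\theta$. For $p=2$ it is a polynomial in~$y^2$. The
ramification at $y_2,\dots,y_s$ therefore gives
\begin{equation}\label{eq:derivative}
H'=\begin{cases}\theta\,y^{p-2}S & \text{if $p$ is odd,}\\
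\theta\,y^2S^2 & \text{if $p=2$,}\end{cases}
\qquad\text{where } S=\prod_{i\geq3}(y-y_i).
\end{equation}
In particular, the differential of $\phi$ vanishes identically modulo~$\pi^n$.
On the other hand, at one of the original zeros of $\phi$ it has valuation
$(q-1)\alpha$. So $n\leq(q-1)\alpha\leq B-W$, and hence $N\geq n+W$. Thus any
element of $R/\pi^N$ which is killed by $\theta$ is divisible by~$\pi^W$.

If $p$ is odd, then a derivative has no term $y^{p-1}$. By
\eqref{eq:derivative} we get $\theta(y_3+y_4)=0$, which finishes this case.

If $p=2$, then \eqref{eq:derivative} says that the odd part of $H$ is
$\theta y(yS)^2$. The coefficient of $\eta^2$ in $H(y+\eta)$ is therefore
\begin{equation}\label{eq:hasse}
\theta\,y\,\big((yS)'\big)^2+c_2+c_6y^4,
\end{equation}
where $c_j$ is the coefficient of $y^j$ in~$H$. It vanishes at $y_3,y_4,y_5$,
because $e_i=3$ there. So for $i\geq3$ we have
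\[
\theta\,y_i^3S'(y_i)^2+c_2+c_6y_i^4=0.
\]
We divide by $S'(y_i)^4$ and sum over~$i$. The terms with $c_2$ and $c_6$ cancel,
as we see by raising the identities $\sum1/S'(y_i)=\sum y_i/S'(y_i)=0$ to the
fourth power. What remains is
\[
0=\theta\sum_{i\geq3}\frac{y_i^3}{S'(y_i)^2}
=\theta\,\frac{y_3y_4+y_3y_5+y_4y_5}{(y_3+y_4)(y_3+y_5)(y_4+y_5)},
\]
and again $\sum_{i\geq3}1/y_i$ is divisible by~$\pi^W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
We first find rational points. The links and the free strand are distinguished
among the maximal unbranched paths of $\Gamma_\Sigma$ by their lengths. No
automorphism reverses one of them, because $v_-$ and $v_+$ have different
valences, and because $\gamma_i<\beta_i-W$. So the Galois group fixes all their
vertices and edges. The corresponding components of the special fiber have
rational nodes, and are therefore isomorphic to $\PP^1_k$. By Hensel's lemma, $C$
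has $K$-points retracting to $v_-$ and to $v_+$, and a $K$-point $P_\ell$
retracting to the midpoint of each link~$\ell$.

The fibers of $f$ retract to divisors of positive rank~\cite{baker}. By
Proposition~\ref{prop:rank}, the fibers through the first two of these points
retract to $d\,v_-$ and $d\,v_+$. The first fiber has rank exactly~$1$, by the
same inequality, so it is a lift of $D_\Sigma$. We change coordinates so that
these two fibers are the poles and the zeros of~$f$. After scaling, we then have
$\val f=m$ outside the tail. It remains to prove congruences between the elements
$f(P_\ell)$ of~$K$. For this we may make an unramified extension and assume that
all components and nodes of the special fiber are rational.

We approximate $f$ by rational functions on $\PP^1$, using two kinds of open
subtree of $\Gamma_\Sigma$. For a variable~$x$, the tree $T_x$ consists of the
points of its strand at distance less than $M$ from~$v_x$, the path to~$c_x$,
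the stems at~$c_x$, and the interiors of their links. Its root is~$v_x$. For a
relation~$r$, the tree $T_r$ consists of the trunk, the stems starting there,
and the interiors of the legs and links. Its root is the vertex of height $m(r)$
on the trunk.

Let $T$ be one of these trees. Capping each end of its preimage in $C$ with a
disc gives a curve of genus~$0$. So this preimage is the complement in $\PP^1$ of
disjoint closed discs $\val(y-a)\geq n_a$, one for each end of~$T$. We choose the
coordinate $y$ so that the root is the Gauss point and $\infty$ retracts to it.
A unit on such a domain has the form
\begin{equation}\label{eq:unit}
f=f_T\cdot\Big(1+\sum_a g_a\Big),\qquad f_T=b\prod_a(y-a)^{\mu_a},
\end{equation}
where $b$ is a constant, $\mu_a$ is the slope of $\val f$ toward the end~$a$, and
$g_a$ is a power series in $\pi^{n_a}/(y-a)$ with integral coefficients and no
constant term. This follows from the factorization of units and the
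Mittag-Leffler decomposition on an exhausting sequence of
affinoids~\cite[Ch.~2]{fvdp}. Each end of $T$ has an unbranched final segment of
length $M$ which contains no midpoint of a link. Hence, for each link $\ell$
in~$T$,
\begin{equation}\label{eq:approximation}
f(P_\ell)/f_T(P_\ell)\equiv1\pmod{\pi^M}.
\end{equation}

For $T=T_x$, the function $f_T$ has degree~$1$, and it identifies the piece of
strand with part of the path from $\infty$ to~$0$. If the paths from two points
of $K^*$ to that path share a segment of length $n>0$, then their ratio is $1$
modulo~$\pi^n$. So, by \eqref{eq:approximation}, any two links of $x$ satisfy
\begin{equation}\label{eq:variable}
f(P_\ell)/f(P_{\ell'})\equiv1\pmod{\pi^W}.
\end{equation}
If both belong to one occurrence of $x$, as an $i$th entry, then the congruence
holds modulo $\pi^{\beta_i}$.

For $T=T_r$, the function $\phi=\pi^{-m(r)}f_T$ has degree $q$ and good
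reduction. Its zeros have pairwise contact $\alpha_s$, and its poles have
pairwise contact $\alpha_{s-1}$. Let $y_{i1},\dots,y_{ie_i}\in R$ be the
coordinates of the points $P_\ell$ for the $i$th entry of~$r$. They have pairwise
contact~$B$, and points with different $i$ have different reductions. The values
$\phi(y_{ij})$ have valuation $\pm\lambda_i$. By the last two paragraphs, for
fixed $i$ their pairwise contact is at least $\beta_i+\lambda_i\geq e_iB$.

Let $G\in R[y]$ be a primitive equation for the fiber of $\phi$
through~$y_{i1}$. Then $\val G(y_{ij})\geq e_iB$ for all~$j$. By Lagrange
interpolation, the remainder of $G$ modulo $\prod_j(y-y_{ij})$ is divisible by
$\pi^{e_iB-(e_i-1)B}=\pi^B$. So $(y-y_{i1})^{e_i}$ divides $G$ over $R/\pi^B$,
and Lemma~\ref{lem:centered} applies to the points~$y_{i1}$. Together with
\eqref{eq:approximation} and~\eqref{eq:variable}, it proves the theorem.
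\end{proof}

In the other direction, we construct a curve from an exact solution.

\begin{thm}\label{thm:construction}
Suppose that $p\in\pi^MR$ and that $\Sigma$ has an exact solution over~$k$. Then
$D_\Sigma$ lifts over~$R$. The lift is the polar divisor of a function $f$ such
that, on the links of any variable~$x$, the reduction of $\pi^{-m(x)}f$ equals
the reduction of $t^{-m(x)}x$.
\end{thm}

We begin with the rational function for one relation.

\begin{lem}\label{lem:model}
Let $x_1,\dots,x_s$ be the rescaled values of a relation in an exact solution, so
that their valuations are $0,\dots,0,-\lambda_{s-1},\lambda_s$. Over $k[[t]]$,
there are a rational function $\phi$ of degree $q$ with good reduction and points
$y_1,\dots,y_s$ with distinct reductions such that:
\begin{enumerate}
\item $\phi(y_i)\equiv x_i\pmod{t^w}$. The ramification index at $y_i$ is~$e_i$,
and in integral local coordinates the leading coefficient of $\phi$ there has
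valuation~$w$.
\item The Wronskian of $\phi$ is $t^w$ times a primitive form. It vanishes only
at the~$y_i$, and to order at most $q-2$ at each.
\item The zeros of $\phi$ are defined over an unramified extension and have
pairwise contact~$\alpha_s$. They have contact $\lambda_s/q$ with $y_s$ and
contact $0$ with the other~$y_i$. The same holds for the poles, with $s-1$ in
place of~$s$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\mu\in\PGL_2(k[[t]])$, with $q$th powers as entries, such that
$\mu(\infty)=x_1$ and $\mu(0)=x_2$. For $i\geq2$ we define $y_i$ by
$\mu(y_i^q)=x_i$. Then $y_2=0$ and $\sum_{i\geq3}1/y_i=0$.

We claim that there is a monic polynomial $h$ of degree $q+1$ which has
ramification index $e_i$ at $y_i$ for $i\geq2$, with a unit as leading
coefficient there, and which has no other finite critical points. For odd $p$ we
have $y_4=-y_3$, and we take
\[
h=y^{p-1}(y^2+y_3^2),\qquad h'=y^{p-2}(y^2-y_3^2).
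\]
For $p=2$, the polynomial $S=\prod_{i\geq3}(y-y_i)$ has the form
$y^3+\sigma y^2+\rho$ with $\rho$ a unit. Also $\sigma$ is a unit, since the
tuple is ordinary. We take
\[
h=y^3S^2+(\sigma^3+\rho)y^6+\sigma\rho^2y^2,\qquad h'=y^2S^2.
\]
The claim is clear at $y_2=0$. For $i\geq3$, we use \eqref{eq:hasse} and
$S'=y^2$ to see that the coefficient of $\eta^2$ in $h(y_i+\eta)$ is the value
at $y_i$ of
\[
y^7+(\sigma^3+\rho)y^4+\sigma\rho^2
=S\cdot(y^4+\sigma y^3+\sigma^2y^2+\sigma\rho),
\]
which is zero. The coefficient of $\eta^3$ is the unit~$y_i^6$. This proves the
claim.

Hensel's lemma, applied in the coordinate $1/y$, gives a factorization
$y^q+t^wh=(1-\epsilon y)F$, where $\val\epsilon=w$ and $F\equiv y^q\pmod{t^w}$.
We set $y_1=1/\epsilon$ and
\[
\psi=\frac{y^q+t^wh}{(1-\epsilon y)^q}=\frac{F}{(1-\epsilon y)^{q-1}}.
\]
This function has degree $q$ and is congruent to $y^q$ modulo~$t^w$. Expansions
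of $q$th powers have no terms of orders $1,\dots,q-1$. So for $i\geq2$, the
function $\psi$ has ramification index $e_i$ at~$y_i$, with a leading coefficient
of valuation~$w$. The same holds at~$y_1$, because in the coordinate $u=1/y$ the
function $1/\psi$ is a unit times $u(u-\epsilon)^{q-1}$. The Wronskian of $\psi$
is $t^wh'(1-\epsilon y)^{q-2}$.

Define points $a$ and $b$ by $\mu(a^q)=0$ and $\mu(b^q)=\infty$. We can choose
$\mu'\equiv\mu\pmod{t^w}$ such that $\phi=\mu'\circ\psi$ has a zero at $a$ and a
pole at~$b$. Then (1) and (2) hold. The contact of $a$ with $y_s$ is
$\lambda_s/q$, and its contact with the other $y_i$ is~$0$. Write the numerator
of $\phi$ as $\sum_{j=1}^qc_j\eta^j$ in an integral coordinate $\eta$ at~$a$.
Then $c_q$ is a unit and $\val c_j\geq w$ for $j<q$. The formula for the
Wronskian gives
\[
\val c_1=w+(e_s-1)\lambda_s/q=(q-1)\alpha_s.
\]
We substitute $\eta=t^{\alpha_s}\zeta$ and divide by $t^{q\alpha_s}$. Since
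$w>(q-2)\alpha_s$, the reduction has only the terms $\zeta^q$ and~$\zeta$, both
with nonzero coefficients. It is separable, and $\alpha_s>\lambda_s/q$, so (3)
holds for the zeros. The poles are handled in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
For each relation $r$ we take $\phi$ and $y_i$ from Lemma~\ref{lem:model}. We
choose points $y_{i1},\dots,y_{ie_i}$ with local coordinates $t^B\zeta_j$
at~$y_i$, where the $\zeta_j\in k^*$ have distinct $e_i$th powers. These points
have pairwise contact~$B$. Since $w<B$, their images have pairwise contact
exactly $e_iB+w<M$. The derivative of $\phi$ at $y_{ij}$ has valuation at most
$w+(q-2)B<M$.

By Cohen's structure theorem, $R/\pi^M\cong k[t]/t^M$. We use this isomorphism to
lift to $R$ the coefficients of~$\phi$, the points $y_{ij}$, and the units
$u_x=t^{-m(x)}x$. The properties in the previous paragraph are preserved. So are
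the congruences $\phi(y_{ij})\equiv x_i$ modulo $t^w$, and the computation of the
zeros and poles, because all of them depend only on the data modulo~$t^M$.

Choose $\epsilon_r\in R$ with distinct reductions for distinct relations, and put
\[
f_r=(1+\epsilon_r\pi^W)\,\pi^{m(r)}\phi.
\]
On this copy of $\PP^1$, the tree spanned by the zeros, the poles and the
$y_{ij}$ consists of the trunk of $r$ and the stems starting there, together with
an infinite ray for each leg and each link. If $x$ is the $i$th entry of~$r$,
then $w-\lambda_i>W$ implies
\[
f_r(y_{ij})/(\pi^{m(x)}u_x)\equiv1+\epsilon_r\pi^W\pmod{\pi^{W+1}}.
\]
Moreover, $f_r(y_{ij})/f_r(y_{ij'})-1$ has valuation $\beta_i$ for $j\neq j'$.
Now consider the values $f_r(y_{ij})\in K^*$ for all occurrences of~$x$. The tree
joining them to the path from $\infty$ to $0$ meets that path at valuation
$m(x)$. It consists of a path of length~$W$, followed by a stem of length
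$\beta_i-W$ for each occurrence, and an infinite ray for each link.

We first patch together a curve whose skeleton is the vertical part. Let $v$ be a
junction, or $v_-$, or an end of a banana. We take a copy of $\PP^1$ with the
function $f_v=\pi^{m(v)}F_v/G_v$. Here $F_v$ and $G_v$ are monic polynomials
over~$R$, of degree $q$ for a junction and of degree $d$ otherwise, and $F_vG_v$
has separable reduction. We match the zeros of $f_v$ with the edges going up
from~$v$, if there are any, and the poles with the edges going down. The roots
which correspond to legs are chosen to form the same Galois set as the poles or
zeros of $f_r$ at the other ends of these legs. This is possible because $k$ is
infinite. All other roots are chosen to be rational.

Each leg, segment of strand, or path in the tail now joins a simple zero on one
copy of $\PP^1$ to a simple pole on another. Suppose that it runs from height
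$n$ to height~$n'$. The first function maps an open disc around the zero
isomorphically to $\{\val z>n\}$. The second maps an open disc around the pole
isomorphically to $\{\val z<n'\}$. From each of these discs we keep only the
preimage of the annulus $\{n<\val z<n'\}$, and we identify the two annuli. This
is done over an unramified extension, compatibly with the Galois action, so it
descends to~$K$. We get a smooth analytic curve whose skeleton is the vertical
part, with a finite map $f$ of degree $d$ to $\PP^1$ such that $\val f=m$ on the
skeleton.

Next we add the links. Let $P=y_{ij}$ be a point belonging to an occurrence
of~$x$. Let $P'$ be the point with $f(P')=f(P)$ in the annulus whose skeleton
contains~$v_x$. By our bound on the derivative, $f$ maps the closed disc of
points having contact at least $M$ with $P$ isomorphically onto a disc. Let $\xi$
be a coordinate identifying this image with the closed unit disc. A disc around
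$P'$ maps isomorphically onto it as well, and all these discs on the curve are
disjoint. We delete the locus $|\xi|<1$ from both discs and glue in the annulus
\[
\{(z,z') : zz'=\pi^n,\ |z|\leq1,\ |z'|\leq1\},\qquad \xi=z+z',
\]
where $n\geq1$. Its two boundary circles map isomorphically to $|\xi|=1$, so the
gluing is defined, and $f$ extends to a finite map of the same degree. In the
skeleton, this joins the ends of the two stems by a path of length $n+n_0$, where
$n_0<3M$ does not depend on~$n$. We choose $n$ to obtain the prescribed length
of the link.

The resulting smooth curve is finite over $\PP^1$, and so it is algebraic. Its
skeleton is $\Gamma_\Sigma$, with rational curves at all vertices and an annulus
of modulus $\pi$ for each edge. The corresponding semistable model is therefore
regular with dual graph $\Gamma_\Sigma$. The polar divisor of $f$ specializes to
$D_\Sigma$, and it has rank exactly~$1$ by Proposition~\ref{prop:rank} and the
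specialization inequality. The last assertion of the theorem holds by
construction.
\end{proof}

\section{Mn\"ev universality in bounded width}\label{sec:mnev}

It remains to encode a scheme in a system whose width depends only on~$p$. We
first ignore heights. A \emph{formula} is a finite list of $s$-tuples of
variables. Three of the variables are called $0$, $1$ and $\infty$, and they form
the \emph{frame}. A solution over a local $\FF_p$-algebra $A$ assigns points of
$\PP^1(A)$ to the variables, with the evident values for the frame, such that all
tuples are centered.

An \emph{elementary equation} has the form $x+y=z$ or $x^2y=z$, where each of
$x,y,z$ is an unknown, $0$ or~$1$. Over a field, $xy=z$ is equivalent to the pair
of equations $x^2y^2=z^2$ and $(x+y)^2=x^2+y^2+z+z$. So, by adding unknowns for
intermediate results, we can turn any polynomial equations over $\FF_p$ into
elementary ones without changing their solutions over any field.

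\begin{lem}\label{lem:arithmetic}
For each elementary equation there is a formula with the following properties.
In any solution of the formula over~$A$, the values of $x,y,z$ lie in $A$ and
satisfy the equation. If $A$ has infinite residue field, then any solution of
the equation extends to a solution of the formula in which all tuples are
ordinary.

In the formula for $x+y=z$, the variables $x,y,z$ occur only as last entries,
and the auxiliary variables can be chosen to avoid any given finite set of
residues.
\end{lem}

\begin{proof}
We write $\Pi(z;a,b;a',b')$ for the tuple $(a,z,b,a',b')$ if $p=2$. If $p$ is
odd, it denotes the two tuples $(o,z,a,b)$ and $(o,z,a',b')$, where $o$ is a new
variable. In both cases it imposes $a+b=a'+b'$ in a coordinate with $z=\infty$.

For $x+y=z$ we use
\begin{gather*}
\Pi(\infty;v,a_1;u,x),\qquad\Pi(\infty;v',a_2;a_1,y),\\
\Pi(\infty;v,a_3;u,z),\qquad\Pi(\infty;v',a_2;a_3,0).
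\end{gather*}
The first line gives $a_2=x+y+u-v-v'$, and the second gives $a_2=z+u-v-v'$.
Conversely, if $x+y=z$, then we choose $u,v,v'$ with general residues. In each
condition $\Pi(\infty;a,b;a',b')$, the residues of $a$ and $a'$ are then general,
so the tuples have distinct reductions and are ordinary. Every auxiliary variable
is a nonconstant affine function of $u,v,v'$, which proves the last assertion.
Combining such formulas, we can impose any linear equation over~$\FF_p$.

For products, we follow the proof of Hua's identity~\cite{hua}. The condition
$\Pi(0;a,b;a',\infty)$ says that $1/a+1/b=1/a'$, and hence that
$a-a'=a^2/(a+b)$. With two additions, this gives a formula which forces a
variable to equal $a^2/y$. It has an ordinary solution whenever $a$ is a unit and
the residue of $y/a$ avoids a fixed finite set. Using it twice, we obtain a
formula for $a^2/(1^2/y)=a^2y$. This one has an ordinary solution whenever the
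residue of $(a,y)$ lies in a fixed dense open subset of the plane. Finally, the
third differences of a quadratic function vanish, so
\[
x^2y=\sum_{\varnothing\neq I\subset\{1,2,3\}}(-1)^{|I|+1}
\big((x+u_I)^2(y+v)-(x+u_I)^2v\big),\qquad u_I=\sum_{i\in I}u_i.
\]
For any $x$ and $y$, we can choose $u_1,u_2,u_3,v$ so that the previous formula
applies to all fourteen products on the right.
\end{proof}

\begin{thm}\label{thm:mnev}
For every scheme $X$ of finite type over $\FF_p$, there is a system $\Sigma$ of
width less than $cp^3$ with the following properties. If $k$ is an infinite field
and $X$ has a $k$-point, then $\Sigma$ has an exact solution over~$k$. If
$\Sigma$ has an approximate solution over a ring $R$ with residue field~$k$, then
$X$ has a $k$-point.
\end{thm}

\begin{proof}
Replacing $X$ by the disjoint union of an affine cover, we can assume that it is
given by elementary equations in $n\geq1$ unknowns. Let $L=2n\delta$, and let $Q$
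be the least power of $p$ with $Q\geq L$. We use the standard device of storing
several $Q$th powers as the coefficients of one element. Take two unknowns $\tau$
and~$Y$, and separate unknowns $u_{E,1},\dots,u_{E,n}$ for each defining
equation $E$ of~$X$. For each $E$, we require that
\begin{equation}\label{eq:packing}
Y=\sum_{i=1}^n u_{E,i}^Q\,\tau^{2(i-1)}
\qquad\text{and}\qquad
(u_{E,1}^Q,\dots,u_{E,n}^Q)\text{ satisfies }E.
\end{equation}

We write these conditions as a list of elementary equations $E_1,\dots,E_J$,
treating one $E$ at a time. The sum is evaluated by Horner's rule, and each
$u_{E,i}^Q$ is computed just before it is needed, by repeated $p$th powers. The
power $u^p$ is obtained from $u$ by multiplying repeatedly by $u^2$ if $p$ is
odd, and as $u^2\cdot1$ if $p=2$. At the start of the list, we add the equation
$E_0\colon b+\tau=a$, with two new unknowns $a$ and~$b$.

Call an unknown \emph{live} at $j$ if it occurs in some $E_{j'}$ with $j'\leq j$
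and in some $E_{j''}$ with $j''\geq j$. At most ten unknowns are live at any~$j$.
Indeed, besides the unknowns of $E_j$, we need only keep $\tau$, $Y$, the current
partial sum, the element being raised to the $p$th power, and the at most three
powers $u_{E,i}^Q$ which occur in~$E$.

The system $\Sigma$ has precision $W=2L$, and it consists of a \emph{stage} for
each~$j$, with \emph{wires} between consecutive stages. Stage $j$ has its own
frame and its own copy of each unknown which is live at~$j$. Its relations are
the formula for $E_j$, together with $\Pi(\infty;0,1;u,u')$ for new variables $u$
and~$u'$. The latter ensures that the frame has distinct reductions. All
variables and relations of stage $j$ have height $2jL$, except that in stage~$0$
we set $m(a)=\delta$ and $m(b)=2\delta$. This is allowed because $a$ and $b$
occur only as last entries.

Between stages $j$ and $j+1$, we take new variables $z_1,\dots,z_{s-2}$ of height
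$(2j+1)L$. For each member $x$ of the frame, and each unknown $x$ which is live
at both $j$ and $j+1$, we add the wire
\[
(z_1,\dots,z_{s-2},x^{(j)},x^{(j+1)}).
\]
This is a relation of height $(2j+1)L$, in which $x^{(j)}$ and $x^{(j+1)}$ are
the copies of $x$ in the two stages.

The number of variables and relations in a stage and its wires is bounded by an
absolute constant. Since $2M=12q^2L$, the intervals containing a given point
come from $O(q^2)$ stages. So the width is $O(q^3)=O(p^3)$.

Suppose that $\Sigma$ has an approximate solution over~$R$, and let $A=R/\pi^L$.
The \emph{coordinate} of a variable of stage $j$ is its cross-ratio with the
frame of that stage, reduced to $\PP^1(A)$. It depends only on the values
multiplied by $\pi^{-2jL}$ and taken modulo~$\pi^L$, because the rescaled frame
has distinct reductions. By Lemma~\ref{lem:arithmetic}, the coordinates in stage
$j$ satisfy~$E_j$.

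We claim that all copies of an unknown have the same coordinate. Multiply the
values in stages $j$ and $j+1$ and in their wires by $\pi^{-(2j+1)L}$. Let
$\sigma\in\PGL_2(R)$ lift the involution determined by $z_1,\dots,z_{s-2}$. The
wires say that $\sigma(x^{(j)})\equiv x^{(j+1)}\pmod{\pi^{2L}}$, and therefore
\[
\pi^{-L}\sigma(x^{(j)})\equiv\pi^{-L}x^{(j+1)}\pmod{\pi^L}.
\]
The map $\pi^{-L}\sigma$ preserves cross-ratios, so the claim follows. We thus
have a solution of \eqref{eq:packing} in~$A$.

The values of $a$ and $b$ have valuations $\delta$ and~$2\delta$, so their
contact is~$\delta$. By $E_0$, the element $\tau\in A$ has valuation~$\delta$. In
particular, $\tau$ is not a unit and $\tau^{2(n-1)}\neq0$. Since $Q\geq L$, the
difference of two $Q$th powers in $A$ is zero or a unit. Suppose that the tuples
$(u_{E,i}^Q)_i$ were different for two equations~$E$, and let $i$ be the first
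index at which they differ. Then the two expressions for $Y$ would differ by a
unit times $\tau^{2(i-1)}$, which is impossible. So a single tuple satisfies all
the equations, and its reduction is a $k$-point of~$X$.

Conversely, suppose that $X$ has a $k$-point. Applying Frobenius, we get a point
$(u_i)$ with coordinates in the subfield~$k^q$ of $q$th powers, and $(u_i^Q)$ is
also a point of~$X$. So $u_{E,i}=u_i$ and $\tau=t^\delta$ give a solution of
$E_1,\dots,E_J$ in the ring $k^q[[t^q]]$. We first choose coordinates in this
ring for the auxiliary variables of all stages, other than those in the formula
for~$E_0$, so that the tuples are centered and ordinary. Next we choose
$\xi\in k^q$ different from the residues of all coordinates so far, and set
\[
b=\xi+t^{2\delta},\qquad a=b+t^\delta.
\]
We solve the formula for $E_0$ with auxiliary variables whose residues differ
from~$\xi$. Finally, we choose $\xi'\in k^q$ different from all residues used.

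Define M\"obius functions by
\[
g_0(z)=\frac{z-\xi}{z-\xi'},\qquad g_{j+1}(z)=\frac{t^{(4j+2)L}}{g_j(z)},
\]
and give a variable of stage $j$ with coordinate $z$ the value $g_j(z)$. These
values are $q$th powers, they have the prescribed valuations, and they satisfy
the relations within each stage. After rescaling by $t^{-(2j+1)L}$, the values
$x^{(j)}$ and $x^{(j+1)}$ reduce to $\infty$ and~$0$, and they are exchanged by
$z\mapsto1/z$. So we take the rescaled values of $z_1,\dots,z_{s-2}$ to be
$(1,-1)$ if $p$ is odd, and $(\zeta,1,1/\zeta)$ with
$\zeta\in k^q\setminus\FF_4$ if $p=2$. The wires are then centered and ordinary,
and we have an exact solution.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:finite-field}, \ref{thm:hardness}
and~\ref{thm:universality}]
Take $\Sigma$ from Theorem~\ref{thm:mnev}, and let $\Gamma=\Gamma_\Sigma$ and
$D=D_\Sigma$. By Proposition~\ref{prop:rank}, the divisor $D$ has rank~$1$ and
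$\Gamma$ has gonality $d\leq cp^3$. Every curve of type $\Gamma$ has gonality at
least~$d$, so (1) implies (2) in Theorem~\ref{thm:universality}.
Theorems~\ref{thm:necessary} and~\ref{thm:mnev} show that (2) implies~(3), and
Theorems~\ref{thm:mnev} and~\ref{thm:construction} show that (3) implies~(1).
The same argument applies to any complete $R$ with infinite residue field and
$p\in\pi^MR$.

Theorem~\ref{thm:finite-field} is the case $X=\Spec\FF_{p^n}$. For
Theorem~\ref{thm:hardness}, note that polynomial equations can be turned into
elementary ones in polynomial time. Each of these contributes $O(pn\log L)$
stages, where $L=2n\delta$. Hence all heights are of polynomial size, the lengths
of the links can be chosen to be so as well, and $\Gamma_\Sigma$ can be written
down in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
Present $X$ by elementary equations in its coordinates $x_1,\dots,x_n$ and some
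auxiliary unknowns, including the trivial equations $x_i+0=x_i$. Let $\Sigma$
consist of the formulas for all these equations, with one common frame, together
with $\Pi(\infty;0,1;u,u')$. We take all heights to be zero and $W=\delta$, so
that $M$ depends only on~$p$. In $\Gamma_\Sigma$, we mark the midpoint of one
link for each of $x_1,\dots,x_n,0,1,\infty$. Assume that $\val(p)\geq M$.

Let $C$, $f$ and the $P_i$ be as in the theorem. After enlarging their field of
definition, with ramification index $\nu$ over~$K$, the type of $C$ is the graph
obtained by dividing each edge of $\Gamma_\Sigma$ into $\nu$ parts. This is a
graph of the same system with precision~$\nu W$. So
Theorem~\ref{thm:necessary} applies, and the values $f(P_i)$ are part of an
approximate solution. In particular, the last three are distinct. By
Lemma~\ref{lem:arithmetic}, the normalized values reduce to a point of~$X(k)$.

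Conversely, any point of $X(k)$ extends to an ordinary solution of the formulas
over~$k$. After a M\"obius transformation, all of its values lie in~$k^*$. They
are $q$th powers because $k$ is algebraically closed, so they form an exact
solution. Theorem~\ref{thm:construction} then gives a curve and a map whose
normalized values reduce to the given point.
\end{proof}

\end{document}
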